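# Kolmogorov–Smirnov bounds for heterogeneous samples via a discrete Anderson inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the uniform distance between the empirical distribution function of $n$ independent observations and its expectation when the observations are not identically distributed. For identically distributed data the Dvoretzky–Kiefer–Wolfowitz–Massart inequality bounds its tail by $2e^{-2n\epsilon^2}$. The classical bound for heterogeneous data has $2e$ in place of $2$. We prove that the sharp constant $2$ is valid for all $\epsilon$ and all distributions once $n$ exceeds an absolute constant. For every $n$ we obtain explicit, nearly sharp bounds. We also show that the two-sample Smirnov test with equal sample sizes keeps its level in finite samples when only the average distributions agree. The main tool is a version of Anderson's inequality for count vectors.

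*MSC:* 60E15, 62G10, 62G30.

*Keywords:* Anderson's inequality, empirical distribution function, Lorentzian polynomial, randomization.

## 1. Introduction

Observations collected at different times, sites or covariate values rarely share one distribution. Their empirical distribution function $\hat F_n$ then estimates the average $\bar F$ of the individual distribution functions. If the data are independent and identically distributed (i.i.d.), the error is controlled by the inequality of Dvoretzky, Kiefer and Wolfowitz [8] with Massart's sharp constant [17],
$$
Pr\big[\sup\nolimits_x|\hat F_n(x)-\bar F(x)|>\epsilon\big]\le 2e^{-2n\epsilon^2}. \tag{1.1}
$$
At a single point $x$, Hoeffding's bound [15] needs independence only. Does the same hold for the supremum? The best general result we know of goes back to Bretagnolle [6]; see [19, Chapter 25]. Combined with Massart's theorem, it gives (1.1) with the constant $2e$. Whether the factor $e$ is necessary has, to our knowledge, remained open.

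Our starting point is an argument of Ehm and Krüger [9] from forecast evaluation. They consider score differences whose means vanish on average but not individually. Random signs produce a reference process whose covariance exceeds the true one by a positive semidefinite term. In the Gaussian limit, Anderson's inequality [2] then shows that the reference process gives conservative critical values for symmetric convex statistics. The empirical process of a heterogeneous sample has the same structure. However, a limit theorem cannot deliver (1.1), which is nearly tight and must hold far into the tails.

We therefore carry out the comparison at finite $n$. Convex sets are replaced by M-convex sets of count vectors, and symmetry by a condition on the conditional mean. The resulting inequality (Theorem 3.1) has the following consequences.

- The sharp inequality (1.1) holds for arbitrary independent observations and all $\epsilon>0$, provided $n\ge n_0$, an absolute constant (Theorem 4.1).
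- For every $n$, the usual one-sided band at level $\alpha\le1/2$ remains valid if its width is divided by $1-\alpha$ (Corollary 3.1).
- For every $n$ and every level, the two-sample Smirnov test with equal sample sizes is valid under arbitrary heterogeneity within the samples (Theorem 3.2).

We have not computed $n_0$, and we do not settle (1.1) for $n<n_0$. Related work is discussed in Section 5, and the proofs are given in Section 6.

## 2. Heterogeneous samples – Initial considerations

### 2.1. Formal setup

Let $X_1,\dots,X_n$ be independent real random variables with distribution functions $F_1,\dots,F_n$, and let $\bar F=n^{-1}\sum_iF_i$. Put
$$
D_n^+=\sup\nolimits_x(\hat F_n(x)-\bar F(x)),\qquad D_n^-=\sup\nolimits_x(\bar F(x)-\hat F_n(x)),\qquad D_n=D_n^+\vee D_n^-.
$$
With auxiliary independent uniform variables $V_i$, define $U_i=\bar F(X_i-)+V_i\{\bar F(X_i)-\bar F(X_i-)\}$. The standard properties of this transform, applied to $X_i$ with a uniformly random index $i$, give $X_i=\bar F^{-1}(U_i)$ almost surely and
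$$
n^{-1}\sum\nolimits_{i\le n}Pr[U_i\le t]=t\qquad(0\le t\le1). \tag{2.1}
$$
Hence $\hat F_n=G_n\circ\bar F$, where $G_n$ is the empirical distribution function of the $U_i$. Passing to the $U_i$ can only increase the three statistics.

*From now on we work with independent $U_i$ satisfying (2.1).* Their laws are continuous. The symbols $Pr_0$ and $E_0$ refer to the i.i.d. uniform case, and $\|\cdot\|$ is the sup-norm.

In terms of order statistics, $D_n\le\epsilon$ if and only if
$$
k/n-\epsilon\le U_{(k)}\le (k-1)/n+\epsilon\qquad(k=1,\dots,n). \tag{2.2}
$$
The left inequalities alone say that $D_n^+\le\epsilon$. The reflection $U_i\mapsto1-U_i$ interchanges $D_n^+$ and $D_n^-$.

Throughout we abbreviate
$$
\lambda=\sqrt n\,\epsilon,\qquad q=e^{-2\lambda^2}.
$$
Massart's theorem [17] states that $Pr_0[D_n^+>\epsilon]\le q$ whenever $q\le1/2$. Thus $Pr_0[D_n>\epsilon]\le2q$ for all $\epsilon$.

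### 2.2. Randomization heuristics

Let $d_k(t)=1\{U_k\le t\}-t$ and $h_k(t)=E\,d_k(t)$. By (2.1) the means $h_k$ sum to zero. Following [9], take independent random signs $\sigma_k$ and compare
$$
Z_n=n^{-1/2}\sum\nolimits_k d_k\qquad\text{with}\qquad Z_n^*=n^{-1/2}\sum\nolimits_k\sigma_kd_k .
$$
Whatever the individual laws, $Z_n^*$ has the covariance $s\wedge t-st$ of a Brownian bridge $B$. Moreover,
$$
s\wedge t-st=\mathrm{Cov}(Z_n(s),Z_n(t))+n^{-1}\sum\nolimits_kh_k(s)h_k(t).
$$
The last term is positive semidefinite. If $Z_n$ were Gaussian, $B$ would be distributed as $Z_n$ plus independent noise. Anderson's inequality would then give $Pr[\|Z_n\|>\lambda]\le Pr[\|B\|>\lambda]\le2q$.

### 2.3. Two obstacles

The heuristics suggest that the i.i.d. case is least favorable. In general this is false.

**Example 2.1.** Let $n=2$ and $1/4<\epsilon<1/2$. Then $D_2\le\epsilon$ means that each of the intervals $[1/2-\epsilon,\epsilon]$ and $[1-\epsilon,1/2+\epsilon]$ contains one observation. Both have length $s=2\epsilon-1/2$. For small $d>0$, let $U_1$ give mass $s+d$ to each interval and let $U_2$ give mass $s-d$ to each. This is compatible with (2.1), and
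$$
Pr[D_2\le\epsilon]=2(s^2-d^2)<2s^2=Pr_0[D_2\le\epsilon].
$$

**Example 2.2.** Let half of the observations be uniform on $(0,1/2)$ and the other half uniform on $(1/2,1)$. Then $Pr[\sqrt nD_n^+\le\lambda]\to(1-q^2)^2$. This is less than $1-q$ if $(\sqrt5-1)/2<q<1$. So the one-sided bound $q$, which holds for all $\lambda$ in the i.i.d. case [18], can fail under heterogeneity.

A valid comparison therefore needs a substitute for the symmetry in Anderson's inequality.

## 3. Finite-sample comparisons

### 3.1. An Anderson inequality for counts

Let $\Delta=\{\alpha\in\mathbb N_0^m:\sum_j\alpha_j=n\}$, and let $e_j$ denote the unit vectors. A nonempty set $J\subset\Delta$ is *M-convex* if it has the following exchange property. Whenever $\alpha,\beta\in J$ and $\alpha_i>\beta_i$, there is $j$ with $\alpha_j<\beta_j$ such that $\alpha-e_i+e_j$ and $\beta+e_i-e_j$ both lie in $J$.

Suppose that $n$ items fall independently into $m$ cells, the $i$-th according to a probability vector $p_i$. Let $N$ be the vector of cell counts, and put $\bar p=n^{-1}\sum_ip_i$. We write $Pr_r$ and $E_r$ for the multinomial case in which all $p_i$ equal $r$.

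**Theorem 3.1.** *Let $J$ be M-convex, and let $r$ be a strictly positive probability vector. If*
$$
E_r[\,N\mid N\in J\,]=n\bar p, \tag{3.1}
$$
*then $Pr[N\in J]\ge Pr_r[N\in J]$.*

For $r=\bar p$, condition (3.1) says that conditioning on $J$ does not move the mean. Symmetric sets have this property under a centered Gaussian law.

**Example 3.1.** Let $\bar p=r$ be uniform, and let $J$ consist of the count vectors with all entries between two given bounds. This set is M-convex, and (3.1) holds by permutation symmetry. In particular, the largest cell count is stochastically largest in the multinomial case.

### 3.2. Two samples

In the two-sample problem with equal sizes, sign symmetry supplies the required centering exactly.

**Theorem 3.2.** *Let $X_1,\dots,X_n,Y_1,\dots,Y_n$ be independent, and suppose that the average law of the $X_i$ equals the average law of the $Y_i$. Then the two empirical distribution functions satisfy, for every integer $\ell\ge1$,*
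$$
Pr\big[\,n\|\hat F_n^X-\hat F_n^Y\|\ge\ell\,\big]\le 2\binom{2n}{n}^{-1}\sum_{j\ge1}(-1)^{j-1}\binom{2n}{n-j\ell}. \tag{3.2}
$$

The right-hand side is the exact probability for continuous i.i.d. data [12]. It is the probability that a walk of $2n$ random signs, conditioned to end at zero, reaches $\pm\ell$. Thus the usual critical values remain valid although the observations need not be exchangeable.

### 3.3. One sample: Recentered bands

The one-sample problem has no exact sign symmetry. We restore (3.1) by moving the band.

**Theorem 3.3.** *Let $0\le a_k\le b_k\le1$, and suppose that $A=\{a_k\le U_{(k)}\le b_k\text{ for all }k\}$ has $Pr_0[A]>0$. Put $H(t)=E_0[G_n(t)\mid A]$. Then under (2.1),*
$$
Pr\big[H(a_k)\le U_{(k)}\le H(b_k)\text{ for all }k\big]\ge Pr_0[A].
$$

The function $H$ depends on the band only, not on the unknown distributions. For $A=\{D_n\le\epsilon\}$, define the *centering error*
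$$
\delta_n(\epsilon)=\sup\nolimits_t\big|E_0[G_n(t)\mid D_n\le\epsilon]-t\big| .
$$
By (2.2), the theorem implies
$$
Pr[D_n>\epsilon+\delta_n(\epsilon)]\le Pr_0[D_n>\epsilon]. \tag{3.3}
$$
For one-sided bands the shift has an explicit bound.

**Corollary 3.1.** *The following hold for every $n$, and likewise for $D_n^-$.*

*(i) With $p=Pr_0[D_n^+>\epsilon]$, we have $Pr[D_n^+>\epsilon/(1-p)]\le p$.*

*(ii) For $0<\alpha\le1/2$,*
$$
Pr\Big[D_n^+>\frac1{1-\alpha}\sqrt{\frac{\log(1/\alpha)}{2n}}\,\Big]\le\alpha .
$$

*(iii) If $\lambda^2\ge2$, then $Pr[D_n^+>\epsilon]\le q\exp(8\lambda^2q)$.*

By (iii), the constant in the two-sided bound tends to $2$ as $\lambda\to\infty$, uniformly in $n$. Table 1 compares the resulting two-sided bands.

*Table 1. Half-widths of two-sided confidence bands for $\bar F$, multiplied by $\sqrt n$.*

| Confidence level | Bound (1.1) | Corollary 3.1(ii), every $n$ | Bound with constant $2e$ |
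|---|---|---|---|
| 90% | 1.224 | 1.288 | 1.413 |
| 95% | 1.358 | 1.393 | 1.531 |
| 99% | 1.628 | 1.636 | 1.775 |

## 4. The sharp constant

In a two-sided band, the shifts caused by the two boundaries nearly cancel. The reason is that the Brownian bridge is invariant under a change of sign.

**Proposition 4.1.** *There is an absolute constant $C$ such that, for all sufficiently large $n$ and all $\lambda\ge1/2$,*
$$
n\,\delta_n(\epsilon)\le C\,(\lambda^2q\log n+n^{-3}).
$$

The remaining shift can be absorbed because Massart's bound is not quite attained.

**Proposition 4.2.** *There are absolute constants $c,\epsilon_1\in(0,1)$ such that*
$$
Pr_0[D_n^+>\epsilon]\le q\,e^{-c\epsilon}\qquad\text{whenever }\ \lambda\ge1/2\ \text{ and }\ \epsilon\le\epsilon_1 .
$$

These two facts lead to our main result.

**Theorem 4.1.** *There is an absolute constant $n_0$ with the following property. For all $n\ge n_0$, all independent real random variables $X_1,\dots,X_n$, and all $\epsilon>0$,*
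$$
Pr\big[\sup\nolimits_x|\hat F_n(x)-\bar F(x)|>\epsilon\big]\le2e^{-2n\epsilon^2}.
$$

The constant $2$ cannot be lowered. In the continuous i.i.d. case, the ratio of the two sides tends to one if first $n\to\infty$ and then $\lambda\to\infty$.

## 5. Discussion

*Earlier comparisons.* Hoeffding [14] showed that a sum of independent Bernoulli variables is least concentrated, on intervals containing its mean, when the success probabilities are equal. Theorem 3.1 is a multivariate result of this kind, with a stronger centering condition. Bretagnolle [6] compares expectations of increasing convex functions of the Kolmogorov–Smirnov statistics. The factor $e$ is lost in passing from such expectations to tail probabilities. We avoid this loss by bounding the probability of the band directly.

*Methods.* The view of heterogeneous means as a source of conservativeness, through Anderson's inequality, is taken from [9]. Our finite-sample version rests on Gurvits's capacity inequality [13] and on the Lorentzian polynomials of Brändén and Huh [4]. Capacity and entropy bounds of this type are established tools in approximate counting [1, 5]. What we add is the observation that, for a centered event, the capacity bound is at least the i.i.d. probability, together with the ways of achieving this centering. The proof of Proposition 4.2 uses the last-crossing decomposition behind the formula of Birnbaum and Tingey [3], and the reverse martingale used by Reeve [18].

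*Open points.* We expect (1.1) to hold for every $n$. Our proof uses a strong approximation and would not give a small value of $n_0$. We also do not know whether $Pr[D_n^+>\epsilon]\le q$ whenever $q\le1/2$. Example 2.2 shows that some restriction on $q$ is needed. The corresponding Gaussian question is the one-sided Anderson inequality conjectured in [9], for which see [11].

## 6. Proofs

We call a homogeneous polynomial with nonnegative coefficients *Lorentzian* if it and all its partial derivatives, of any order, are identically zero or log-concave on the open positive orthant. By [4, Theorem 2.30] this agrees with the definition given there. Nonnegative linear forms are Lorentzian, and the class is closed under partial derivatives.

For $f=\sum_\alpha\varphi(\alpha)w^\alpha$, put $\mathcal Nf=\sum_\alpha\varphi(\alpha)w^\alpha/\alpha!$. We use the following published facts.

- **(L1)** If $J$ is M-convex, then $\sum_{\alpha\in J}w^\alpha/\alpha!$ is Lorentzian [4, Theorem 3.10].
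- **(L2)** If $f$ is Lorentzian and $M$ is a matrix with nonnegative entries, then $x\mapsto f(Mx)$ is Lorentzian [4, Theorem 2.10].
- **(L3)** If $\mathcal Nf$ and $\mathcal Ng$ are Lorentzian, then so is $\mathcal N(fg)$ [4, Corollary 3.8].
- **(L4)** If $f$ is Lorentzian of degree $n$ in $n$ variables, then its coefficient of $x_1\cdots x_n$ is at least $n!\,n^{-n}\inf_{x>0}f(x)/(x_1\cdots x_n)$ [13]. The short proof is recalled in Section 7.

**Lemma 6.1.** *In the setting of Section 3.1, let $\varphi:\Delta\to[0,\infty)$ be such that $h(w)=n!\sum_\alpha\varphi(\alpha)w^\alpha/\alpha!$ is Lorentzian. Then*
$$
E\,\varphi(N)\ge\inf_{w>0}\ h(w)\prod_{j:\,\bar p_j>0}(\bar p_j/w_j)^{n\bar p_j}. \tag{6.1}
$$
*If $\bar p$ is strictly positive, this reads*
$$
E\,\varphi(N)\ge\inf_{\theta\in\mathbb R^m}E_{\bar p}\big[\varphi(N)\,e^{\theta\cdot(N-n\bar p)}\big]. \tag{6.2}
$$

*Proof.* We can write
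$$
h(w)=\sum_{j_1,\dots,j_n}\varphi(e_{j_1}+\dots+e_{j_n})\,w_{j_1}\cdots w_{j_n}.
$$
Put $w(x)=n^{-1}\sum_ix_ip_i$ and $f(x)=h(w(x))$. The coefficient of $x_1\cdots x_n$ in $f$ is then $n!\,n^{-n}E\,\varphi(N)$. By (L2) and (L4),
$$
E\,\varphi(N)\ge\inf_{x>0}\ h(w(x))/(x_1\cdots x_n).
$$

If $\bar p_j>0$, then $w_j(x)/\bar p_j$ is the average of the $x_i$ with weights $p_{ij}/(n\bar p_j)$. The inequality of the arithmetic and geometric means gives
$$
\prod_{j:\,\bar p_j>0}(w_j(x)/\bar p_j)^{n\bar p_j}\ge\prod_j\prod_ix_i^{p_{ij}}=x_1\cdots x_n .
$$
This proves (6.1). Coordinates with $\bar p_j=0$ have $w_j(x)=0$ and are covered by the continuity of $h$. For (6.2), substitute $w_j=\bar p_je^{\theta_j}$. □

**Lemma 6.2.** *A nonempty set of the form $J=\{\alpha\in\Delta:\ l_j\le\alpha_1+\dots+\alpha_j\le u_j\text{ for all }j\}$ is M-convex.*

*Proof.* Let $\alpha,\beta\in J$ with $\alpha_i>\beta_i$, and put $s_k=\sum_{j\le k}(\alpha_j-\beta_j)$. Then $s_0=s_m=0$ and $s_i>s_{i-1}$, so $s_i>0$ or $s_{i-1}<0$.

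If $s_i>0$, let $j$ be the first index after $i$ with $\alpha_j<\beta_j$. Then $s_k\ge1$ for $i\le k<j$. On this range the exchange lowers the partial sums of $\alpha$ by one and raises those of $\beta$ by one. All other partial sums are unchanged. The new partial sums lie between the old ones, so both new vectors are in $J$.

If $s_{i-1}<0$, let $j$ be the last index before $i$ with $\alpha_j<\beta_j$. Then $s_k\le-1$ for $j\le k<i$, and the same argument applies with the directions reversed. □

***Proof of Theorem 3.1.*** By (L1), Lemma 6.1 applies to $\varphi=1_J$, and $h(r)=Pr_r[N\in J]$. For $w>0$, Jensen's inequality and (3.1) give
$$
h(w)=h(r)\,E_r\Big[\prod\nolimits_j(w_j/r_j)^{N_j}\ \Big|\ N\in J\Big]\ge h(r)\prod\nolimits_j(w_j/r_j)^{n\bar p_j}.
$$
So the right-hand side of (6.1) is at least $h(r)\exp\{n\sum_j\bar p_j\log(\bar p_j/r_j)\}$. The sum is a relative entropy and hence nonnegative. □

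***Proof of Theorem 3.2.*** For $\ell=1$ the right-hand side of (3.2) equals one, so let $\ell\ge2$. Applying the transform of Section 2.1 to both samples, we may assume that both average laws are uniform.

Let $A=\{n\|\hat F_n^X-\hat F_n^Y\|<\ell\}$, and let $Pr_0$ refer to $2n$ i.i.d. uniform variables. We must show that $Pr[A]\ge Pr_0[A]$.

Divide $(0,1]$ into $m$ equal cells, let $N,N'$ be the count vectors of the two samples, and put $\bar p=(1/m,\dots,1/m)$. Define
$$
K=\Big\{\kappa\in\mathbb Z^m:\ \sum\nolimits_j\kappa_j=0,\ \ |\kappa_1+\dots+\kappa_j|<\ell\text{ for all }j\Big\},\qquad A_m=\{N-N'\in K\}.
$$
Along $m=2,4,8,\dots$ the events $A_m$ decrease to $A$. It therefore suffices to prove $Pr[A_m]\ge Pr_0[A]$.

*Step 1: A class of admissible weights.* Let $\tilde N$ be the count vector of any $n$ independent items, with probability vectors $\tilde p_i$. We claim that Lemma 6.1 applies to $\varphi(\alpha)=Pr[\alpha-\tilde N\in K]$.

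Let $v=(2\ell,\dots,2\ell)$. The set $K+v$ has nonnegative entries and is M-convex by Lemma 6.2. Put
$$
f(w)=\sum_{\kappa\in K}w^{\kappa+v},\qquad g(w)=\prod_{i\le n}(\tilde p_i\cdot w)=E\,w^{\tilde N}.
$$
By (L1) and $n$ applications of (L3), $\mathcal N(fg)$ is Lorentzian. The coefficient of $w^{\alpha+v}$ in $fg$ is $\varphi(\alpha)$. Hence the partial derivative $\partial^v\mathcal N(fg)=\sum_{\alpha\in\Delta}\varphi(\alpha)w^\alpha/\alpha!$ is Lorentzian, as claimed.

*Step 2: Passing to i.i.d. samples.* Apply (6.2) to $N$, with $\tilde N=N'$. This gives $Pr[A_m]\ge\inf_\theta E\,\varphi_\theta(N')$, where
$$
\varphi_\theta(\beta)=E_{\bar p}\big[1\{N-\beta\in K\}\,e^{\theta\cdot(N-n\bar p)}\big].
$$
An exponentially tilted multinomial law is multinomial, and $K=-K$. So $\varphi_\theta$ is a positive multiple of a weight covered by Step 1. A second application of (6.2), now to $N'$, yields
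$$
Pr[A_m]\ge\inf_{\theta,\theta'}E_0\big[1_{A_m}\,e^{\theta\cdot(N-n\bar p)+\theta'\cdot(N'-n\bar p)}\big]. \tag{6.3}
$$

*Step 3: Centering.* Attach the sign $+1$ or $-1$ to each pooled order statistic according to its sample. Under $Pr_0$ the sign sequence is independent of the pooled order statistics. The event $A$ depends only on the signs and is invariant under reversing all of them. Consequently,
$$
E_0[N\mid A]=E_0[N'\mid A]=\tfrac12E_0[N+N']=n\bar p .
$$
In (6.3), replace $1_{A_m}$ by the smaller $1_A$ and apply Jensen's inequality conditionally on $A$. This gives $Pr[A_m]\ge Pr_0[A]$. □

***Proof of Theorem 3.3.*** Let $0=t_0<\dots<t_m=1$ be the distinct values among $0$, $1$ and the $a_k,b_k$. Take the cells $(t_{j-1},t_j]$ and put $r_j=t_j-t_{j-1}$.

For a sample with continuous laws, the band event holds, up to a null set, exactly when for each $k$ at most $k-1$ points lie in $(0,a_k]$ and at least $k$ points lie in $(0,b_k]$. By Lemma 6.2 this is an event $\{N\in J\}$ with $J$ M-convex. By the definition of $H$,
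$$
E_r[N_j\mid N\in J]=n\{H(t_j)-H(t_{j-1})\}.
$$

The function $H$ is a continuous distribution function. The variables $W_i=H^{-1}(U_i)$ are independent, and by (2.1) their average law is $H$. Their laws are therefore continuous, and their cell counts satisfy (3.1). Theorem 3.1 gives
$$
Pr[a_k\le W_{(k)}\le b_k\text{ for all }k]\ge Pr_0[A].
$$
The assertion follows because $H$ is nondecreasing and $H(W_{(k)})=U_{(k)}$. □

**The last crossing.** The next two proofs use the following decomposition under $Pr_0$. Let $0<\epsilon<1$, and now put $t_k=k/n-\epsilon$ for the indices $k\le n$ with $t_k>0$. Write $N(t)=nG_n(t)$.

Up to a null set, $D_n^+>\epsilon$ means that $N(t_k)\ge k$ for some $k$. Let $\tau$ be the largest such $k$, with $\tau=0$ if there is none. Then for $k\ge1$,
$$
\{\tau=k\}=\{N(t_k)=k,\ N(t_j)<j\text{ for all }j>k\}.
$$
This event is determined by the points above $t_k$. Hence, given $\tau=k$, the $k$ points below $t_k$ are i.i.d. uniform on $(0,t_k)$.

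***Proof of Corollary 3.1.*** (i) The case $\epsilon\ge1$ is trivial, so let $\epsilon<1$. For $t\le t_k$,
$$
E_0[G_n(t)-t\mid\tau=k]=\frac kn\cdot\frac t{t_k}-t=\frac{\epsilon t}{t_k}\le\epsilon .
$$
For $t>t_k$ we have $G_n(t)-t\le\epsilon$ on $\{\tau=k\}$. Indeed, if $t_j<t\le t_{j+1}$ with $j\ge k$, then $G_n(t)\le j/n=t_j+\epsilon$. If $t>t_n$, then $G_n(t)\le1=t_n+\epsilon$.

Summing over $k$ gives $E_0[G_n(t)-t;\,D_n^+>\epsilon]\le\epsilon p$. Since $E_0G_n(t)=t$, the function $H$ belonging to $A=\{D_n^+\le\epsilon\}$ satisfies
$$
H(t)\ge t-\epsilon p/(1-p).
$$
Apply Theorem 3.3 with $a_k=(k/n-\epsilon)\vee0$ and $b_k=1$. With probability at least $1-p$, we get $U_{(k)}\ge k/n-\epsilon/(1-p)$ for all $k$.

(ii) Take $\epsilon^2=\log(1/\alpha)/(2n)$ in (i). Massart's theorem gives $p\le\alpha$.

(iii) Put $\lambda_0=\lambda(1-2q)$ and $\alpha=e^{-2\lambda_0^2}$. Then $\alpha\le q\exp(8\lambda^2q)$. Since $8\lambda^2q\le16e^{-4}<\log2$, we have $\alpha\le2q\le1/2$. Thus $\lambda_0/(1-\alpha)\le\lambda$, and (ii) applies. □

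***Proof of Proposition 4.2.*** Here $O(\cdot)$ refers to absolute constants, and $\epsilon$ is small.

*Step 1: An exponential bound.* Put $a=2\epsilon+\frac83\epsilon^2$ and $M(t)=(1+a/t)^{N(t)}(1+a)^{-n}$. Then $E_0M(t)=1$. Fix $t>0$ smaller than all $t_k$. By the last-crossing decomposition, $E_0[M(t)\mid\tau=k]=e^{n\psi_k}$, where
$$
\psi_k=\frac kn\log(1+a/t_k)-\log(1+a).
$$
Therefore
$$
\sum\nolimits_{k\ge1}Pr_0[\tau=k]\,e^{n\psi_k}\le1. \tag{6.4}
$$

Let $y=n/k\in[1,1/\epsilon)$ and $b=a-\epsilon$. Then
$$
\psi_k=\int_{-b}^{\epsilon}\frac{dx}{1-xy}-\log(1+a).
$$
For $z<1$ we have $1/(1-z)\ge1+z+z^2+z^3$. Hence
$$
\psi_k\ge a-\log(1+a)+\frac{\epsilon^2-b^2}2\,y+\frac{\epsilon^3+b^3}3\,y^2+\frac{\epsilon^4-b^4}4\,y^3 .
$$
Expanding in $\epsilon$ gives
$$
\psi_k\ge2\epsilon^2+\tfrac23\epsilon^3(y-2)^2+\epsilon^4P(y)-O(\epsilon^5y^3),\qquad P(y)=\frac{24y^2-32y-28}9 .
$$

Since $P(2)=4/9$, the sum of the last two terms is nonnegative in a fixed neighborhood of $y=2$ for small $\epsilon$. Outside this neighborhood it is $O(\epsilon^4y^2)=O(\epsilon^4(y-2)^2)$, because $\epsilon y<1$. Also $|y-2|\ge|1-2k/n|$. So for sufficiently small $\epsilon_1$ and all $\epsilon\le\epsilon_1$,
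$$
\psi_k\ge2\epsilon^2+\tfrac13\epsilon^3(1-2k/n)^2 . \tag{6.5}
$$

*Step 2: The last crossing is not too concentrated.* The term of the Birnbaum–Tingey formula [3] with index $k$ is
$$
Pr_0[\tau=k]=\binom nk t_k^k(1-t_k)^{n-k}\,\frac{\epsilon}{1-t_k}.
$$
Here the last factor is the conditional probability that the points above $t_k$ cause no further crossing, by Daniels's theorem [7]. For $n/4\le k\le3n/4$, Stirling's formula and Pinsker's inequality bound the binomial probability by $O(q/\sqrt n)$. On this range, therefore, $Pr_0[\tau=k]\le C_1\lambda q/n$ with an absolute constant $C_1\ge1$.

Put $\rho=1/(4C_1)$, and decrease $\epsilon_1$ so that $\epsilon_1\le\rho$. Let $I=\{k:|1-2k/n|\le\rho/\lambda\}$. Since $\lambda\ge1/2$, the set $I$ lies in $[n/4,3n/4]$. It has at most $\rho n/\lambda+1$ elements. Thus
$$
p_I:=Pr_0[\tau\in I]\le C_1q\,(\rho+\epsilon/\sqrt n)\le q/2 .
$$

*Step 3: Conclusion.* By (6.5), $e^{n\psi_k}\ge1/q$ for all $k$. For $k\notin I$ we have $e^{n\psi_k}\ge e^\gamma/q$, where $\gamma=\rho^2\epsilon/3\le1$. With $p=Pr_0[D_n^+>\epsilon]$, inequality (6.4) gives $p_I+e^\gamma(p-p_I)\le q$. Hence
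$$
p\le p_I+e^{-\gamma}(q-p_I)\le q\,(1+e^{-\gamma})/2\le q\,e^{-\gamma/4}.
$$
This is the assertion with $c=\rho^2/12$. □

**Strong approximation.** By the theorem of Komlós, Major and Tusnády [16], there is an absolute constant $C_0\ge1$ with the following property. Under $Pr_0$, the process $Z_n(t)=\sqrt n(G_n(t)-t)$ can be coupled with a Brownian bridge $B$ so that
$$
Pr[\|Z_n-B\|>\eta]\le n^{-10},\qquad\eta=C_0\,n^{-1/2}\log n\qquad(n\ge2). \tag{6.6}
$$
We also use the classical formulas $Pr[\sup B>x]=e^{-2x^2}$ and $Pr[\|B\|>\lambda]=2\sum_{j\ge1}(-1)^{j-1}q^{j^2}$; see [19]. Since $\|B\|$ equals $\sup B$ or $\sup(-B)$, the first formula implies
$$
Pr[x<\|B\|\le y]\le2\big(e^{-2x^2}-e^{-2y^2}\big)\qquad(0<x<y). \tag{6.7}
$$

***Proof of Proposition 4.1.*** Since $E_0Z_n(t)=0$,
$$
\sqrt n\,\delta_n(\epsilon)=\sup\nolimits_t\big|E_0[Z_n(t);\ \|Z_n\|>\lambda]\big|\ \big/\ Pr_0[\|Z_n\|\le\lambda]. \tag{6.8}
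$$
For large $n$ the denominator is at least $Pr[\|B\|\le0.4]-n^{-10}$, which is bounded away from zero.

Suppose first that $\lambda^2\ge2\log n$. The numerator is then at most $2q\sqrt n\le2n^{-7/2}$. Hence $n\delta_n(\epsilon)=O(n^{-3})$.

Now let $\lambda^2<2\log n$. Then $q>n^{-4}$, and $\lambda\eta\le1$ for large $n$. Put $E_1=\{\|Z_n\|>\lambda\}$ and $E_2=\{\|B\|>\lambda\}$. Because $B$ and $-B$ have the same law, $E[B(t)1_{E_2}]=0$. So the numerator in (6.8) is at most $\sup_tE|Z_n(t)1_{E_1}-B(t)1_{E_2}|$.

On the event $\|Z_n-B\|\le\eta$,
$$
|Z_n(t)1_{E_1}-B(t)1_{E_2}|\le\eta\,1_{E_2}+(\lambda+2\eta)\,1\{\lambda-\eta<\|B\|\le\lambda+\eta\}.
$$
By (6.7), the right-hand side has expectation $O(\lambda^2q\eta)$.

On the complementary event we use $|Z_n|\le\sqrt n$, the Cauchy–Schwarz inequality and (6.6). The contribution is at most $2n^{-5}$, which is also $O(\lambda^2q\eta)$. Multiplying (6.8) by $\sqrt n$ gives $n\delta_n(\epsilon)=O(\lambda^2q\log n)$. □

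***Proof of Theorem 4.1.*** We may assume $\epsilon<1$ and $q<1/2$, so that $\lambda>0.58$. Below, "large $n$" means that $n$ exceeds an absolute constant.

*Case 1: $n\epsilon^4\ge\frac94\log n$.* If $D_n^+>\epsilon$, then $nG_n(t_k)\ge k$ for some $k$ with $t_k=k/n-\epsilon>0$. The variable $nG_n(t_k)$ is a sum of independent indicators with total mean $nt_k$. By Hoeffding's bound [15, Theorem 1], the event has probability at most $e^{-nR}$, where $R$ is the relative entropy of the Bernoulli law with mean $t_k+\epsilon$ with respect to that with mean $t_k$.

The refined Pinsker inequality [10] gives $R\ge2\epsilon^2+\frac49\epsilon^4$. Hence
$$
Pr[D_n^+>\epsilon]\le n\,q\,e^{-4n\epsilon^4/9}\le q .
$$
The same holds for $D_n^-$.

In the remaining cases, $\epsilon\le\epsilon_1$ for large $n$. By (3.3) it suffices to find $\epsilon_0$ such that
$$
\epsilon_0+\delta_n(\epsilon_0)\le\epsilon\qquad\text{and}\qquad Pr_0[D_n>\epsilon_0]\le2q . \tag{6.9}
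$$
Write $\lambda_0=\sqrt n\,\epsilon_0$ and $q_0=e^{-2\lambda_0^2}$. For both choices of $\epsilon_0$ below, we have $\lambda_0\ge1/2$ and $\epsilon_0\ge\epsilon/2$ when $n$ is large.

*Case 2: $n\epsilon^4<\frac94\log n$ and $q\le(\log n)^{-2}$.* Take $\epsilon_0=\epsilon-c/(8n)$, with $c$ from Proposition 4.2. Then $q_0\le q\,e^{c\epsilon/2}\le2(\log n)^{-2}$. Hence
$$
\lambda_0^2q_0\log n=\tfrac12\,q_0\log(1/q_0)\log n\to0,
$$
uniformly over this case. By Proposition 4.1, $n\delta_n(\epsilon_0)\le c/8$ for large $n$, which is the first part of (6.9).

For the second part, Proposition 4.2 and reflection give
$$
Pr_0[D_n>\epsilon_0]\le2q_0e^{-c\epsilon_0}\le2q\,e^{c\epsilon/2-c\epsilon_0}\le2q .
$$

*Case 3: $(\log n)^{-2}<q<1/2$.* By Proposition 4.1 there is an absolute constant $C_2$ such that, for large $n$, we have $n\delta_n(\epsilon')\le C_2\log n$ whenever $\sqrt n\,\epsilon'\ge1/2$. Take $\epsilon_0=\epsilon-C_2n^{-1}\log n$. The first part of (6.9) then holds.

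By (6.6) and (6.7),
$$
Pr_0[D_n>\epsilon_0]\le Pr[\|B\|>\lambda]+O(n^{-1/2}\log n).
$$
Moreover,
$$
Pr[\|B\|>\lambda]\le2q-2q^4+2q^9\le2q-q^4\le2q-(\log n)^{-8}.
$$
For large $n$ the term $(\log n)^{-8}$ exceeds the approximation error. This gives the second part of (6.9). □

## 7. Additional material

***Gurvits's proof of (L4).*** For $f$ Lorentzian of degree $k$ in $k$ variables, put $\mathrm{Cap}(f)=\inf_{x>0}f(x)/(x_1\cdots x_k)$. For $k\ge2$, the polynomial $g(x)=\partial_kf(x,0)$ in $k-1$ variables is Lorentzian by (L2). We claim that
$$
\mathrm{Cap}(g)\ge\Big(\frac{k-1}k\Big)^{k-1}\mathrm{Cap}(f). \tag{7.1}
$$
We may assume $\mathrm{Cap}(f)>0$. Fix $x>0$ with $x_1\cdots x_{k-1}=1$, and put $u(t)=f(x,t)$. Then $u(t)\ge t\,\mathrm{Cap}(f)$ and $u'(0)=g(x)$.

If $u(0)=0$, it follows at once that $g(x)\ge\mathrm{Cap}(f)$.

Otherwise, note that $f^{1/k}$ is concave, because $f$ is log-concave and homogeneous of degree $k$. Thus
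$$
u(t)\le u(0)\Big(1+\frac{t\,u'(0)}{k\,u(0)}\Big)^k .
$$
Since $u$ is unbounded, $u'(0)>0$. The choice $t=k\,u(0)/\{(k-1)u'(0)\}$ gives $\mathrm{Cap}(f)\le(k/(k-1))^{k-1}g(x)$.

This proves (7.1). Iterating from $k=n$ down to $k=2$ yields (L4), since $\prod_{k=2}^n((k-1)/k)^{k-1}=n!/n^n$. □
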